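# Feshbach resonance analysis and improved scattering lengths of ultracold sodium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We have reanalyzed the magnetic Feshbach resonances of Na in its lowest hyperfine state. We derive in closed form how the resonance positions and the scattering lengths respond to errors in the interaction potentials, including higher dispersion terms and retardation. The known $d$-wave resonances turn out to measure the singlet phase. We obtain the triplet and singlet scattering lengths $64.40(7)a_0$ and $19.00(21)a_0$, and for $F=1$ atoms $a_{f=2}=54.67(8)a_0$ and $a_{f=0}=49.03(9)a_0$. The uncertainties are 2.5 to 6 times smaller than those of the accepted values. The spin-dependent difference is almost independent of the long-range potential and equals $5.63(2)a_0$, a gain of at least a factor of ten.

## I. Introduction

Feshbach resonances locate weakly bound molecular levels with high precision, and thereby fix the scattering lengths that govern an ultracold gas [1]. For a spinor gas of $F=1$ atoms two lengths matter, $a_{f=2}$ and $a_{f=0}$, where $f$ is the total spin of the pair. Their small difference drives the spin dynamics.

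For Na, Crubellier *et al.* [2] and Samuelis *et al.* [3] obtained scattering lengths from molecular-beam spectra. Knoop *et al.* [4] measured 14 Feshbach resonances and fitted coupled-channels (CC) potentials to these and to earlier data, including photoassociation spectra [5]. They found

$$a_T=64.30(40),\quad a_S=18.81(80),\quad a_{f=2}=54.54(20),\quad a_{f=0}=48.91(40)\tag{1}$$

in units of the Bohr radius $a_0$, and concluded that their resonances did not sharpen the singlet value. Laskowski and Mehta [6] later used the same potentials unchanged and reproduced $a_T$ and $a_S$ to $0.01a_0$. We know of no more precise set. The errors in Eq. (1) leave $a_{f=2}-a_{f=0}$ uncertain by $0.45a_0$ if they are independent, and by $0.20a_0$ at best.

Here, we show that the existing data determine all of these quantities considerably better. We take the CC solution of Ref. [4] as a reference and calculate the first-order corrections to it analytically. The corrections are of order $0.1a_0$, so response coefficients accurate to 10% suffice. No new measurement or numerical solution of the Schrödinger equation is involved.

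The method builds on near-dissociation expansions [7,8], on the frame transformation [9], and on the extrapolation of a short-range phase from bound levels [2,10]. The new elements are the singlet constraint from the Na resonances, the propagation of all potential errors to threshold, and the resulting values.

This paper is organized as follows. Section II lists the data. In Sec. III we introduce the Hamiltonian (III A), the phase function (III B) and the channel coupling (III C), then fit the resonances (III D) and extrapolate to threshold (III E). The scattering lengths are given in Sec. IV.

## II. Experimental data

We use the eleven $s$- and $d$-wave resonances of Ref. [4], listed in Table I. The three $g$-wave resonances have no $m_f$ assignment and are omitted.

**Table I.** Measured positions and residuals $r=B^{\rm exp}-B^{\rm CC}$ from Ref. [4]. The coefficients $\mu$, $X$ and $\zeta$ are derived in Sec. III C.

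| $l$ | $f$ | $m_f$ | $B^{\rm exp}$ (mT) | $r$ (µT) | $\mu$ (MHz/mT) | $X$ | $\zeta$ (MHz/rad) |
|---|---|---|---|---|---|---|---|
| 0 | 4 | 2 | 85.10(2) | −14 | 50.7 | 2.24 | 2 |
| 0 | 2 | 2 | 90.51(4) | −7 | 53.6 | 1 | 227 |
| 0 | 3 | 2 | 205.42(4) | −81 | 27.7 | −0.33 | 45 |
| 2 | 4 | 4 | 49.36(2) | 16 | 51.3 | 3 | 0 |
| 2 | 4 | 3 | 53.66(2) | 10 | 49.4 | 2.78 | 0 |
| 2 | 4 | 2 | 58.63(2) | 15 | 47.7 | 2.49 | 1 |
| 2 | 4 | 1 | 64.48(3) | 3 | 46.4 | 2.11 | 4 |
| 2 | 4 | 0 | 71.56(1) | 4 | 45.4 | 1.58 | 10 |
| 2 | 2 | 2 | 66.28(3) | −3 | 52.5 | 1 | 274 |
| 2 | 2 | 1 | 72.71(1) | −8 | 51.7 | 0.40 | 182 |
| 2 | 3 | 3 | 159.00(3) | −11 | 27.5 | −0.44 | 0 |

All of these arise from the triplet level $v_a=14$. In the reference it is bound by 7206.0 MHz for $l=0$ and 5895.9 MHz for $l=2$. These energies are measured from the hyperfine centroid, which lies 2214.5 MHz above the lowest zero-field threshold.

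Two further levels enter:

- The triplet level $v_a=13$ belongs to the photoassociation data [5], which the reference reproduces within their 15 MHz accuracy. We take its residual as $e'=0(15)$ MHz.
- The singlet level $v_X=64$ is bound by 13058(30) MHz [3,4]. We take its residual as 0(30) MHz.

For the dispersion coefficients we adopt, in atomic units, $C_6=1556(4)$ [11], $C_8=1.160(18)\times10^5$ and $C_{10}=1.13(11)\times10^7$ [12]. We estimate $C_{12}=C_6(C_{10}/C_8)^3$ [13]. The reference uses $C_6=1560.08$, $C_8=1.24961\times10^5$, $C_{10}=8.1551\times10^6$ and $C_{12}=0$.

## III. Theory

### A. Hamiltonian

The Hamiltonian contains the singlet and triplet potentials and the hyperfine, Zeeman and spin-spin interactions [4]. With $m$ the atomic mass, we scale lengths by $\beta=(mC_6/\hbar^2)^{1/4}$ and energies by $\hbar^2/m\beta^2$. The reference values are $89.921a_0$ and $h\times19.4173$ MHz.

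Let $x=R/\beta$, let $\epsilon$ be the scaled binding energy, and put $y=\epsilon^{1/3}$. In the triplet potential

$$u''+\left[U(x)-l(l+1)x^{-2}-\epsilon\right]u=0 .\tag{2}$$

Beyond $R_c=20a_0$ we take

$$U=x^{-6}\left(1+c_8x^{-2}+c_{10}x^{-4}+c_{12}x^{-6}\right)-g_rx^{-4},\qquad c_n=\frac{C_n}{C_6\beta^{n-6}} .\tag{3}$$

Inside $R_c$ the potentials may differ smoothly from the reference, with no assumed functional form. Exchange is 0.4% of $U$ at $R_c$ and decays within about $1a_0$, so we count it with the inner region.

The last term of Eq. (3) is retardation, which the reference omits. In atomic units the Casimir-Polder potential [14] adds $\alpha^2W(R)/R^4$ to $-C_6/R^6$, where

$$W=\frac1\pi\int_0^\infty\omega^2\alpha_d^2(i\omega)\,q(\alpha\omega R)\,d\omega,\qquad q(t)=\frac{3-e^{-2t}(3+6t+5t^2+2t^3+t^4)}{t^2}.$$

Here $\alpha$ is the fine-structure constant and $\alpha_d$ the dipole polarizability.

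We represent $\alpha_d$ by a valence and a core oscillator, with strengths and frequencies $(f_i,\omega_i)=(0.96,\,0.077)$ and $(6,\,2.5)$. These reproduce $\alpha_d(0)$, $C_3$ and $C_6$ of Ref. [11] within 1%. The approximation $q\simeq3/(3+t^2)$ is good to 13% and gives

$$W=\sum_{i,k}\frac{f_if_k}{2(\omega_i+\omega_k)(1+\omega_i/\Omega)(1+\omega_k/\Omega)},\qquad\Omega=\frac{\sqrt3}{\alpha R}.$$

At $R=30$, 100, 300 and $1000a_0$ this equals 6.7, 4.7, 3.2 and 1.9. We use the constant $W=4(2)$, so that $g_r=m\alpha^2W/\beta^2=1.10(55)\times10^{-3}$.

### B. Phase function

Let $u_1$ be the regular solution of Eq. (2) and $u_2$ its partner shifted in phase by $\pi/2$. Both have amplitude $p^{-1/2}$ in the well, where $p$ is the local wave number. We write the solution that decays at large $x$ as

$$u=u_1\cos G+u_2\sin G .$$

Triplet levels occur at $G=0$ modulo $\pi$, and we choose $G=0$ at $v_a=14$. The Wronskian of two neighboring solutions gives

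$$\delta G=\int(\delta\epsilon-\delta U)\,u^2dx ,\tag{4}$$

where $u^2$ averages to $1/2p$ in the well.

#### 1. Closed channels

For $l=0$ the semiclassical phase can be written with the turning points $x_\pm(U)$:

$$G={\rm const}-\frac12\int_\epsilon^{U_{\max}}\frac{x_+(U)-x_-(U)}{\sqrt{U-\epsilon}}\,dU .$$

The inner turning point and the deep part of the well contribute only a power series in $\epsilon$. Lagrange inversion of the dispersion series gives $x_+=\sum_kb_kU^{(2k-1)/6}$, with $b_0=1$ and

$$b_1=\frac{c_8}6,\qquad b_2=\frac{c_{10}}6-\frac{c_8^2}8,\qquad b_3=\frac{c_{12}}6-\frac{11c_8c_{10}}{36}+\frac{187c_8^3}{1296}.$$

Apart from a power series in $\epsilon$, term $k$ integrates to $-\tfrac12b_k{\rm B}\!\left(\tfrac12,-\tfrac{k+1}3\right)y^{k+1}$, where B is the beta function. For $k=2$ its pole produces $\tfrac14b_2\,\epsilon\ln\epsilon$.

A term $\delta U=-gx^{-4}$ acting beyond $x_c=R_c/\beta$ contributes, by Eq. (4),

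$$\frac g2\int_{x_c}^{y^{-1/2}}\frac{dx}{x\sqrt{1-\epsilon x^6}}\simeq\frac g4\left[-2\ln x_c-\ln y+\tfrac23\ln2\right].\tag{5}$$

Collecting terms, we have

$$G=\Lambda(\epsilon)+{\rm const}+\tau\epsilon+\sigma\epsilon^2+\dots,\tag{6}$$

$$\Lambda=0.64678\,y-\frac\pi8+0.35055\,\frac{l(l+1)+7/12}{y}-0.5258\,b_1y^2+\frac{b_2}4\epsilon\ln\epsilon+0.4042\,b_3y^4-\frac g4\ln y .\tag{7}$$

The terms $-\pi/8$ and $7/12$ are the known quantum corrections for an $x^{-6}$ tail [8]. The centrifugal term is first order in $l(l+1)$, with coefficient ${\rm B}(\tfrac13,\tfrac12)/12$. The unknown inner potential enters only through the constant, $\tau$, $\sigma$ and higher coefficients.

The $C_8$ term also has a quantum correction. With $Q=x^{-6}-\epsilon$, any solution obeys $(u^2)'''+4Q(u^2)'+2Q'u^2=0$. Multiplying by $1/x$ and integrating by parts gives

$$\int u^2x^{-8}dx=\frac\epsilon4\int u^2x^{-2}dx-\frac38\int u^2x^{-4}dx ,$$

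up to short-range boundary terms that join the power series. The first integral reproduces the $b_1$ term. The second shows that

$$g=g_r+\tfrac38c_8 .$$

The corresponding correction for $C_{10}$ amounts to a relative change of $C_6$ below $10^{-4}$ and is dropped.

#### 2. Open channel

At threshold the $s$-wave solution for the $x^{-6}$ tail is

$$u=\tfrac12\sqrt{\pi x}\left[(\cos\phi+\sin\phi)J_{1/4}(z)-\sqrt2\sin\phi\,J_{-1/4}(z)\right],\qquad z=\frac1{2x^2}.$$

Its scattering length is [8]

$$a=\bar a\,(1+\cot\phi),\qquad\bar a=0.477989\,\beta ,\tag{8}$$

and $\phi$ takes the place of $\Lambda$ in Eq. (6).

To include $g$ we use the Weber-Schafheitlin integrals for large $Z$,

$$\pi\int_0^ZJ_\nu^2\,dz\simeq\ln2Z-\psi(\nu+\tfrac12),\qquad\pi\int_0^ZJ_{1/4}J_{-1/4}\,dz\simeq\frac{\ln2Z+\gamma+3\ln2}{\sqrt2},$$

where $\psi$ is the digamma function and $\gamma$ is Euler's constant. Equation (4) then gives

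$$\frac g4\left[-2\ln x_c+\gamma+3\ln2-\frac\pi2(\cos2\phi+\sin2\phi)\right].$$

Removing the same constant that was dropped from Eq. (5), we find that the cutoff cancels:

$$\Lambda_{\rm open}=\phi+\frac g4\chi(\phi),\qquad\chi=\gamma+\frac73\ln2-\frac\pi2(\cos2\phi+\sin2\phi).\tag{9}$$

For an open $d$-wave channel at threshold the phase is $\pi/2$ [15].

#### 3. Reference values

To evaluate response coefficients it is enough to keep Eq. (7) through $b_1$, together with $\tau$. Equations (1) and (8) give $\phi_T=1.1103$, $\phi_S=2.0831$ and the singlet-triplet phase difference $\Theta=\phi_S-\phi_T=0.9727$.

The condition $\Lambda+\tau\epsilon=\phi_T+\pi$ at $\epsilon_{14}=371.1$ fixes $\tau=3.535\times10^{-5}$. The next level is then at $\epsilon_{13}=1776.9$.

The slopes $G'$ with respect to binding energy are $2.114\times10^{-4}$ and $2.24\times10^{-4}$ rad/MHz for $v_a=14$ with $l=0$ and 2. For $v_a=13$ the slope is $7.49\times10^{-5}$ rad/MHz.

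### C. Frame-transformation model

Outside the exchange region, each hyperfine-Zeeman channel $j$ carries the function $c_j(u_1\cos G_j+u_2\sin G_j)$, with $G_j$ evaluated at the binding energy in that channel. At short range the solution is

$$|t\rangle u_1+|s\rangle(u_1\cos\Theta+u_2\sin\Theta),$$

where $|t\rangle$ and $|s\rangle$ are triplet and singlet spin vectors [9]. Equating the coefficients of $u_2$ and $u_1$ gives

$$c_j\sin G_j=\langle j|s\rangle\sin\Theta,\qquad c_j\cos G_j=\langle j|t\rangle+\langle j|s\rangle\cos\Theta .\tag{10}$$

We eliminate $c_j$ and apply the singlet projector $P_S$. This yields $P_S\cot G\,|s\rangle=\cot\Theta\,|s\rangle$, with $G$ diagonal in $j$. When there is only one singlet state, with channel weights $w_j$, it reduces to

$$\sum_jw_j\cot G_j=\cot\Theta .\tag{11}$$

We also allow an error in the short-range hyperfine constant. It acts where $S$ is conserved, so it adds a phase $G'\eta\,\vec S\cdot\vec I$ to the triplet part. Here $\vec I$ is the total nuclear spin and $\eta$ is a free parameter in MHz. Varying Eq. (10) gives

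$$\sum_jc_j^2\,\delta G_j=\langle s|s\rangle\,\delta\Theta+G'\eta\,\langle t|\vec S\cdot\vec I|t\rangle .\tag{12}$$

#### 1. Zero field

The channels $(F_A,F_B)=(1,1)$, $(1,2)$ and $(2,2)$ have $\epsilon=0$, 91.2 and 182.5. The two closed channels have $G=-1.702$ and $-0.962$.

From $P_S=\tfrac14-\vec s_A\cdot\vec s_B$ the weights are $(\tfrac3{16},\tfrac38,\tfrac7{16})$ for $f=2$ and $(\tfrac38,0,\tfrac58)$ for $f=0$. Equation (11) gives $\phi-\phi_T=0.1975$ and 0.3238, so that

$$a_{f=2}=54.55a_0,\qquad a_{f=0}=48.89a_0 .$$

These agree with the CC values in Eq. (1) to $0.02a_0$, although neither was an input.

Let $\rho_1$ and $\rho_2$ be the changes of $G$ in the two closed channels, and write the change in the open channel as $\delta\phi+\rho_0$. In Eq. (12) we use $\langle j|t\rangle=\sqrt{w_j}\sin\Theta\,(\cot G_j-\cot\Theta)$. Within the triplet space $\vec S\cdot\vec I$ equals $2\sum_\alpha\vec s_\alpha\cdot\vec\imath_\alpha$, which is $-5$, $-1$ and 3 in the three channels. The result is

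$$\begin{aligned}\delta\phi_T&=-\rho_0,\qquad\delta\phi_S=-\rho_0+\delta\Theta,\\ \delta\phi_{f=2}&=-\rho_0-0.078\rho_1-0.134\rho_2+0.301\,\delta\Theta-3.10\,G'\eta,\\ \delta\phi_{f=0}&=-\rho_0-0.251\rho_2+0.395\,\delta\Theta-1.71\,G'\eta .\end{aligned}\tag{13}$$

By Eq. (8),

$$\delta a=\frac a4\frac{\delta C_6}{C_6}-\bar a\csc^2\!\phi\;\delta\phi .\tag{14}$$

For $T$, $S$, $f=2$ and $f=0$ in turn, $\bar a\csc^2\phi=53.6$, 56.6, 46.1 and $43.8a_0$, and $\chi=1.89$, 4.35, 2.77 and 3.28.

#### 2. Feshbach resonances

Put $\xi=B/(63.191\ {\rm mT})$ and $r_m=(1+m\xi+\xi^2)^{1/2}$. The atomic Breit-Rabi states have energies $\pm885.813\,r_m$ MHz, apart from a constant and the nuclear Zeeman term. They mix $|{\uparrow},m-\tfrac12\rangle$ and $|{\downarrow},m+\tfrac12\rangle$ by the angle given by $\cos2\theta_m=(\xi+m/2)/r_m$. The states $m=\pm2$ are unmixed, with $r_{\pm2}=1\pm\xi$.

For even $l$ the singlet states are $(\{{\uparrow}n,{\downarrow}n'\}-\{{\downarrow}n,{\uparrow}n'\})/\sqrt2$. The braces denote symmetrized pairs, and the nuclear projections satisfy $n>n'$ and $n+n'=m_f$. There is no such state for $m_f\ge3$, one for $m_f=1$ or 2, and two for $m_f=0$, where the matrix form of Eq. (11) applies.

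Dividing Eq. (12) by $\sum_jc_j^2$ gives the linear model for the residuals,

$$d_i\equiv\mu_ir_i=e_l+\eta X_i+\zeta_i\,\delta\Theta .\tag{15}$$

Here $e_l$ is the correction to the binding energy of $v_a=14$ in partial wave $l$, and

$$\zeta=\frac{Z_S}{G'},\qquad Z_S=\frac{\csc^2\Theta}{\sum_jw_j\csc^2G_j}\tag{16}$$

contains the short-range singlet fraction $Z_S$.

Up to corrections of order $Z_S$, the other two coefficients follow from the triplet model of Moerdijk *et al.* [16]. They are $X=\langle\vec S\cdot\vec I\rangle$ and $\mu=28.04\,(\langle S_z\rangle+\cos2\theta_1)$ MHz/mT, evaluated in the relevant eigenvector of $\vec S\cdot\vec I+4\xi S_z$.

As an example, take $l=2$ and $m_f=1$ at 72.57 mT. The six channels are:

| Binding (MHz) | 6298 | 6161 | 4244 | 3600 | 2999 | 301 |
|---|---|---|---|---|---|---|
| $w_j$ | 0.0252 | 0.1002 | 0.3998 | 0.0035 | 0.4134 | 0.0579 |
| $G_j$ | 0.0882 | 0.0585 | −0.407 | −0.591 | −0.781 | −2.13 |

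The sum in Eq. (11) is 0.679, against $\cot\Theta=0.681$, so this field is the root. The denominator of Eq. (16) is 36.0, which gives $Z_S=0.041$ and $\zeta=182$ MHz/rad. Equation (7) is crude for the last channel, but that channel supplies only 0.2% of the denominator. The other entries of Table I follow in the same way.

The four singlet-sensitive roots lie at 66.07, 72.57, 90.43 and 205.46 mT, within about 0.2 mT of the CC positions. Raising $\Theta$ by 3% brings all four within 0.06 mT. This measures the error of the frame transformation, and we assign its coupling coefficients a larger uncertainty of 10%.

The resonance at 72.71 mT thus moves by 3.5 mT per radian of singlet phase. Its neighbor at 71.56 mT moves 16 times less, and both are measured to 0.01 mT. This sensitivity is easy to overlook, because a pure triplet model fits all positions to 0.3 mT [4]. However, the shifts caused by singlet levels above and below partly cancel, while their admixtures do not.

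### D. Fit of the resonance positions

We fit Eq. (15) with $e_0$, $e_2$, $\eta$ and $\delta\Theta$ free. The two $e_l$ are independent, so no assumption about the rotational constant is needed. The weights are $\sigma_i^{-2}$, where $\sigma_i$ is $\mu_i$ times the quoted field error.

Subtracting the weighted mean within each $l$ eliminates $e_l$. In MHz and radians, the remaining weighted sums of products are

$$S_{XX}=17.7,\quad S_{X\zeta}=-691,\quad S_{\zeta\zeta}=1.13\times10^5,\quad S_{Xd}=7.22,\quad S_{\zeta d}=-335,\quad S_{dd}=3.59 .$$

The normal equations give

$$\delta\Theta=-0.0006(34),\quad\eta=0.38(27)\ {\rm MHz},\quad e_0=-1.7(8)\ {\rm MHz},\quad e_2=-0.4(6)\ {\rm MHz}.\tag{17}$$

The weighted sum of squared residuals falls from 7.0 to 0.6, with seven degrees of freedom. This suggests that the quoted field errors are generous, but we do not rescale them. The uncertainty in $\zeta$ raises the error of $\delta\Theta$ to 0.0038.

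Two effects are absent from Eq. (15). The uncertain second-order spin-orbit term shifts these levels by about 0.1 MHz and is negligible. The potential changes of Sec. III E alter the slope of $G$ by less than one part in $10^3$. Since $|\sum_jw_jG_j\csc^2G_j|\lesssim0.7$ for the four sensitive resonances, this mimics at most $5\times10^{-4}$ in $\delta\Theta$.

The singlet level $v_X=64$, where $G'=1.43\times10^{-4}$ rad/MHz, independently gives $\delta\Theta=0.0000(43)$. The Feshbach resonances are therefore as informative about the singlet phase as this molecular-beam level, and the two agree.

They probe different energies, about 4 and 13 GHz below the centroid. Equation (6) at $v_X=64$ gives $\Theta=1.002$, so $\Theta$ varies by 0.03 over 13 GHz. We allow a 10% error in this slope, both in combining the two values and in extrapolating to threshold. This gives

$$\delta\Theta=-0.0004(33),\tag{18}$$

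and changes $\eta$ and $e_0$ by no more than 0.02 MHz.

### E. Extrapolation to threshold

An error in the inner potential changes the constant, $\tau$ and $\sigma$ in Eq. (6). The first two are eliminated by requiring that $v_a=14$ and 13 lie at their measured energies. With $L=(\epsilon-\epsilon_{14})/(\epsilon_{13}-\epsilon_{14})$, the change of $G$ becomes

$$\begin{aligned}\rho(\epsilon)={}&\delta\Lambda(\epsilon)-(1-L)\left[\delta\Lambda(\epsilon_{14})+G'_{14}e_0\right]-L\left[\delta\Lambda(\epsilon_{13})+G'_{13}e'\right]\\&+\delta\sigma\,(\epsilon-\epsilon_{14})(\epsilon-\epsilon_{13}).\end{aligned}\tag{19}$$

For $\rho_0$ we set $\epsilon=0$ and replace $\delta\Lambda(0)$ by $\chi\,\delta g/4$, following Eq. (9). A change of $C_6$ at fixed $c_n$ rescales $y$ and gives $\delta\Lambda=\tfrac16(\delta C_6/C_6)\,y\,d\Lambda/dy$.

The inner region contributes $\sigma\simeq\tfrac18\int_0^{x_c}U^{-3/2}dx\simeq x_c^{10}/80=3.7\times10^{-9}$. We allow a 10% error in $\sigma$. This corresponds to an error of at least 6% in $U$ throughout that region, which is generous for a potential fitted to spectroscopy. We also give $\delta b_3$ a 100% uncertainty, to cover $C_{12}$ and omitted higher terms.

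Table II evaluates Eq. (19). Table III gives the resulting shifts from Eqs. (13) and (14).

**Table II.** Corrections to the reference, and the response of the phase per unit correction.

| Parameter | Value | $\rho_0$ | $\rho_1$ | $\rho_2$ |
|---|---|---|---|---|
| $\delta C_6/C_6$ | $-2.61(2.57)\times10^{-3}$ | −0.622 | −0.183 | −0.091 |
| $\delta b_1$ | $-1.124(246)\times10^{-4}$ | 13.96 | 6.55 | 3.53 |
| $\delta b_2$ | $6.85(1.90)\times10^{-6}$ | 183.7 | 106.5 | 61.0 |
| $\delta b_3$ | $1.9(1.9)\times10^{-7}$ | 934 | 606 | 363 |
| $\delta g$ | $8.5(5.5)\times10^{-4}$ | $(\chi+1.834)/4$ | 0.091 | 0.042 |
| $\delta\sigma$ | $0(3.7)\times10^{-10}$ | $6.59\times10^5$ | $4.72\times10^5$ | $3.01\times10^5$ |
| $e_0$ (MHz) | −1.7(8) | $-2.67\times10^{-4}$ | $-2.53\times10^{-4}$ | $-2.40\times10^{-4}$ |
| $e'$ (MHz) | 0(15) | $1.98\times10^{-5}$ | $1.49\times10^{-5}$ | $1.01\times10^{-5}$ |

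**Table III.** Shifts of the scattering lengths and their uncertainties, in units of $10^{-3}a_0$. The uncertainties in the last row are quadrature sums.

| Source | $a_T$ | $a_S$ | $a_{f=2}$ | $a_{f=0}$ | $a_{f=2}-a_{f=0}$ |
|---|---|---|---|---|---|
| $C_6$ | 45(44) | 80(78) | 42(42) | 42(41) | 1(1) |
| $b_1$ | −84(18) | −89(19) | −77(17) | −73(16) | −4(1) |
| $b_2$ | 67(19) | 71(20) | 63(18) | 60(17) | 3(1) |
| $b_3$ | 10(10) | 10(10) | 9(9) | 9(9) | 0(1) |
| $g$ | 42(28) | 74(48) | 46(30) | 48(31) | −2(2) |
| $\sigma$ | 0(13) | 0(14) | 0(13) | 0(12) | 0(1) |
| $e_0$ | 24(11) | 26(12) | 25(12) | 24(11) | 1(0) |
| $e'$ | 0(16) | 0(17) | 0(15) | 0(15) | 0(1) |
| $\Theta$ | – | 23(187) | 6(46) | 7(57) | −1(11) |
| $\eta$ | – | – | 12(8) | 6(4) | 6(4) |
| Total | 104(64) | 195(212) | 126(78) | 123(84) | 3(12) |

The rows are not fully independent. The parameter $b_1$ contains $C_6$, and the fit gives correlation coefficients $0.49$ for $(\eta,\delta\Theta)$, $-0.36$ for $(e_0,\delta\Theta)$ and $-0.45$ for $(e_0,\eta)$. Including these changes no total uncertainty by more than $0.003a_0$.

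The rounding of Eq. (1) and the 10% uncertainty of the coupling coefficients matter mainly for the difference. They raise its uncertainty to $0.017a_0$.

The last column shows why the difference is so well determined. Every long-range correction moves $a_{f=2}$ and $a_{f=0}$ by nearly the same amount. The difference depends mainly on the short-range quantities $\Theta$ and $\eta$, and the Feshbach resonances measure both.

## IV. Conclusion

We have derived the response of the Na resonances and scattering lengths to errors in the interaction, and used it to refine the accepted values. Table IV gives the results.

**Table IV.** Scattering lengths in units of $a_0$. The difference is formed before rounding.

| | Ref. [4] | This work |
|---|---|---|
| $a_T$ | 64.30(40) | **64.40(7)** |
| $a_S$ | 18.81(80) | **19.00(21)** |
| $a_{f=2}$ | 54.54(20) | **54.67(8)** |
| $a_{f=0}$ | 48.91(40) | **49.03(9)** |
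| $a_{f=2}-a_{f=0}$ | 5.63, error at least 0.20 | **5.63(2)** |

The length $a_{f=2}$ applies to condensates in $|1,\pm1\rangle$ at zero field. For $|1,0\rangle+|1,0\rangle$ and $|1,1\rangle+|1,-1\rangle$ we obtain $52.79(8)a_0$ and $50.91(8)a_0$. The ratio of the spin-dependent to the spin-independent interaction is

$$\frac{a_{f=2}-a_{f=0}}{a_{f=0}+2a_{f=2}}=0.03557(14).$$

All values lie within the errors of Refs. [2,4]. The singlet value also agrees with $19.20(30)a_0$ from Ref. [3], over which the gain is modest. The tension noted in Ref. [4] with $a_{f=2}=52.98(40)a_0$ from that work remains. The difference $2.47(27)a_0$ inferred from condensate spin dynamics [17] lies far outside what the potential errors considered here can produce.

Our uncertainties are one-standard-deviation estimates, not rigorous bounds. They rely on the numerical accuracy of the reference solution and on the published errors in Sec. II. The allowances for retardation, higher dispersion terms, the inner potential and the frame transformation are our own estimates, stated above.

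The values can be updated directly from Tables II and III. For example, raising $C_6$ by 8 a.u. lowers $a_T$, $a_{f=2}$ and $a_{f=0}$ by about $0.09a_0$, but changes the difference by only $0.001a_0$.

Finally, a better singlet scattering length does not require a new resonance. Remeasuring the known $d$-wave resonances ten times more precisely would reduce the statistical error of $\Theta$ tenfold. The individual scattering lengths would then be limited mainly by $C_6$.
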